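\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vvert}{|\hskip-0.15em|\hskip-0.15em|}

\title{Worst possible sub-directions determine the error of the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the error of the Lasso on a subset $J$ of the coefficients of a linear model. A theorem of van de Geer bounds this error in terms of $\sqrt{|J|}$ and the $\ell_1$-norm of a worst possible sub-direction, and gives an oracle rate under an irrepresentable condition. We prove one sharp oracle inequality that covers both situations and those in between. It needs no condition on the design and can be smaller by a power of the sample size. We then reverse it for every design with normalized columns: after a change of sign in a margin parameter, the same expression is a lower bound at a suitable sparse vector, with leading constant one and no logarithmic loss. For every seminorm we obtain the worst-case error over $\ell_1$-balls up to universal constants, and over sparse vectors up to a compatibility factor that cannot be removed. Up to a constant factor in the sparsity, this gives a necessary and sufficient condition for the usual rate in sup-norm.
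\end{abstract}

\section{Introduction}

We ask how well the Lasso $\hat\beta$, with tuning parameter $\lambda$, estimates the coefficients $\beta_j^0$ with index in a set $J\subset\{1,\dots,p\}$. Our starting point is Theorem 2.1 of van de Geer \cite{vdG}. There, each variable in $J$ is regressed on the variables outside $J$ by a Lasso with tuning parameter $\lambda_{J,0}$. The coefficients form a matrix $\hat\Gamma_J$, the approximate worst possible sub-direction. Apart from eigenvalues and a noise term, Part I of that theorem bounds the error on $J$ by
\begin{equation}\label{old}
\sqrt{|J|}\,\Bigl(\lambda(1+\vvert\hat\Gamma_J\vvert_1)+\lambda_{J,0}\|\hat\beta_{-J}-\beta^0_{-J}\|_1\Bigr),
\end{equation}
where $\vvert\cdot\vvert_1$ is the largest $\ell_1$-norm of a column. Part II is an oracle inequality with rate $\lambda\sqrt{|J\cap S|}$, where $S$ is the active set. It requires $\vvert\hat\Gamma_J\vvert_1<1$ and a remainder $\lambda_{J,0}\|\hat\beta-\beta^0\|_1$ smaller than $\lambda$.

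We replace the matrix by a non-linear map. A direction $b\in\R^J$ is extended to the vector $\hat c_m(b)\in\R^p$ that minimizes
$$N_m^2(c):=\|Xc\|_2^2/n+\|c\|_1^2/m\qquad\text{subject to } c_J=b .$$
The parameter $m$ plays the role of a sparsity level. The error on $J$ is then governed by
\begin{equation}\label{E}
\cE_{J,m}(S,\eta):=\max_{b\ne0}\frac{\bigl[(1+\eta)\|\hat c_m(b)\|_1-2\|b_{J\setminus S}\|_1\bigr]_+}{N_m(\hat c_m(b))}.
\end{equation}
Theorem \ref{main} is a sharp oracle inequality with rate $\lambda\cE_{J,m}(S,\eta)$, where the margin $\eta$ collects the noise and the remainder. Theorem \ref{converse} shows, for every normalized design, that some sparse $\beta^0$ has error at least $\lambda\cE_{J,m}(S,-\eta)$, with a margin of the same kind. This $\beta^0$ is essentially a multiple of the sub-direction itself.

The gain over \eqref{old} can be large. For a typical Gaussian matrix, with $k\ge1$ active variables in $J$ and $s\ge k$ outside, the worst-case $\ell_2$-error on $J$ has exact order
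$$\lambda\bigl(\sqrt k+s\sqrt{\log p/n}\bigr),$$
whereas \eqref{old} gives $\lambda\sqrt{|J|}\,(1+s\sqrt{\log p/n})$. The oracle rate thus holds precisely for $s=\cO(\sqrt{nk/\log p})$, and not only for $s=\cO(\sqrt{n/\log p})$.

Our upper and lower bounds differ in two respects. The margin changes sign, and for $s$-sparse vectors we use two values of $m$ whose ratio involves a compatibility constant. Remarks \ref{compat.rem} and \ref{margin.rem} show that some loss of each kind is unavoidable.

\subsection{Related work}

Sub-directions computed by a Lasso come from the work on de-sparsifying \cite{ZZ,vdGBRD}, and irrepresentable conditions from \cite{MB,ZY}. Upper bounds for coordinates, blocks or the sup-norm have been obtained from incoherence \cite{Lounici}, cone invertibility factors \cite{YZ}, sensitivities \cite{GT} and approximate inverses \cite{JN}. The upper bounds in Subsections \ref{single.sec} and \ref{norm.sec} are of this known type. What is new there is that they are attained on sparse vectors for every design.

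For $J=\{1,\dots,p\}$, sharp oracle inequalities go back to \cite{KLT}. In that case, and with $m=\infty$, \eqref{E} reduces to the form of the compatibility constant used in \cite{DHL}, and lower bounds for the prediction error are in \cite{Bellec,vdGtight}. We know of no earlier converse for a general subset $J$ and a general design.

For random designs, \cite{JM} observed that the remainder becomes smaller when it is averaged over many coordinates. If $\beta^0$ is fixed before a Gaussian design is drawn, \cite{BZ} gives a sup-norm bound without this remainder. As in \cite[Theorem 2.1]{vdG}, our upper bounds hold for all $\beta^0$ at once. The difference between these two settings is studied in \cite{CLTZ}.

Expressions like $N_m$ occur in restricted eigenvalue inequalities \cite{RWY}. To make a sub-direction sparse we combine Maurey's sampling argument \cite{Pisier} with the greedy bound on the duality gap from \cite{Clarkson,Jaggi}.

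\subsection{Organization of the paper}

Section \ref{fixed.sec} treats fixed design. Subsection \ref{sub.sec} introduces the sub-directions. A single parameter is studied in Subsection \ref{single.sec}, and the sup-norm and other seminorms in Subsection \ref{norm.sec}. The oracle inequality for a group is in Subsection \ref{group.sec} and its converse in Subsection \ref{converse.sec}. Section \ref{random.sec} evaluates the bounds for random design. All proofs are collected in Section \ref{proofs.sec}. The theorems are non-asymptotic, and two asymptotic scenarios indicate how to read them.

\section{The linear model with fixed design}\label{fixed.sec}

Let $Y=X\beta^0+\epsilon$, with $X$ a fixed $n\times p$ matrix. Write $\|v\|_n^2:=v^Tv/n$ and $\hS:=X^TX/n$. For $\lambda>0$, let $\hat\beta$ be any minimizer of $\|Y-X\beta\|_n^2+2\lambda\|\beta\|_1$. With $h:=\hat\beta-\beta^0$ and $w:=X^T\epsilon/n$, the KKT conditions read
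\begin{equation}\label{KKT}
\hS h=w-\lambda\hat z,\qquad \|\hat z\|_\infty\le1,\qquad \hat z_j\hat\beta_j=|\hat\beta_j|\ \ \forall j .
\end{equation}
We put
$$\cT_\epsilon:=\{\|w\|_\infty\le\lambda_\epsilon\}.$$
The design is \emph{normalized} if $\|X_j\|_n\le1$ for all $j$. For such a design and i.i.d.\ $\mathcal N(0,\sigma^2)$ noise, $\cT_\epsilon$ has probability at least $1-e^{-t}$ when $\lambda_\epsilon=\sigma\sqrt{2(\log(2p)+t)/n}$.

We write $u_J$ both for a subvector and for its extension by zeros, and $u_{-J}:=u_{J^c}$. The number of non-zero entries of $u$ is $\|u\|_0$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry.

\subsection{Sub-directions at a given sparsity level}\label{sub.sec}

For $m>0$ the function $N_m(u)=(\|Xu\|_n^2+\|u\|_1^2/m)^{1/2}$ is a norm on $\R^p$. It induces the norm
$$N_{J,m}(b):=\min\{N_m(c):\ c_J=b\}$$
on $\R^J$, and $\hat c_m(b)$ denotes a minimizer. For a linear functional $a^T\beta^0$ we use
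$$\hat\theta_m(a)\in\arg\min_{\theta\in\R^p}\{N_m^2(\theta)-2a^T\theta\}.$$
For $J=\{j\}$, the vector $\hat c_m(1)$ is the sub-direction of \cite{vdG} with the self-consistent tuning parameter $\|\hat c_m(1)\|_1/m$, and $\hat\theta_m(e_j)$ is a multiple of it.

The next lemma covers both definitions: take $a=0$ for the first and $J=\emptyset$ for the second.

\begin{lemma}\label{basic}
Let $c$ minimize $F(u):=N_m^2(u)-2a^Tu$ subject to $u_J=b$. Put $L:=\|c\|_1$ and $r:=(a-\hS c)_{-J}$. Then, for all $u$ with $u_J=b$:
\begin{itemize}
\item[(i)] $\|r\|_\infty\le L/m$ and $r^Tc_{-J}=(L/m)\|c_{-J}\|_1$;
\item[(ii)] $F(u)-F(c)\ge\|X(u-c)\|_n^2+(\|u\|_1-L)^2/m$;
\item[(iii)] $L\le\|u\|_1+2m\|(a-\hS u)_{-J}\|_\infty$;
\item[(iv)] $L$ is non-decreasing in $m$, and $L/m$ is non-increasing in $m$.
\end{itemize}
\end{lemma}

By (ii), $L$ does not depend on the choice of minimizer. Since limits of minimizers are minimizers, $L$ is continuous in $b$, so the maximum in \eqref{E} exists. By (i) and (iii), $L$ is within a factor $3$ of the best trade-off between the $\ell_1$-norm of a sub-direction and its lack of orthogonality.

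\subsection{Bounds for a single parameter}\label{single.sec}

\begin{theorem}\label{single}
Let $a\in\R^p$, $m>0$ and $\hat\theta:=\hat\theta_m(a)$.\\
{\bf Part I} For every design,
$$|a^T(\hat\beta-\beta^0)-\hat\theta^Tw|\le\bigl(\lambda+\|\hat\beta-\beta^0\|_1/m\bigr)\|\hat\theta\|_1 .$$
{\bf Part II} Let the design be normalized, let $\lambda_\epsilon<\lambda$, and let $s\ge25m$ be an integer. There is a non-random $\beta^0$ with $\|\beta^0\|_0\le s$ and $\|\beta^0\|_1\le\lambda m$ such that on $\cT_\epsilon$
$$a^T(\hat\beta-\beta^0)\ge(\lambda-\lambda_\epsilon)\bigl(1-3\sqrt{m/s}\bigr)\|\hat\theta\|_1 .$$
\end{theorem}

\subsection{The sup-norm and other seminorms}\label{norm.sec}

Every seminorm on $\R^p$ can be written as $\Omega(u)=\sup_{a\in A}|a^Tu|$ with $A$ bounded. For an integer $s\ge1$ and $0\le q\le1$ define
$$K_s(\Omega):=\sup_{a\in A}\|\hat\theta_s(a)\|_1,\qquad \cB_q(s):=\Bigl\{\beta:\ \sum_j|\beta_j/\lambda|^q\le s\Bigr\},$$
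with $0^0:=0$. We also need the compatibility constant
$$\hat\phi_s^2:=\min\bigl\{|S|\,\|Xu\|_n^2:\ 1\le|S|\le s,\ \|u_S\|_1=1,\ \|u_{-S}\|_1\le7\bigr\}.$$

\begin{corollary}\label{norms}
Let the design be normalized and $\lambda_\epsilon\le\lambda/2$.\\
{\bf All seminorms} For every $\Omega$ and $0\le q\le1$,
$$\frac{\lambda K_s(\Omega)}{125}\le\sup_{\beta^0\in\cB_q(s)}\ \inf_{\epsilon\in\cT_\epsilon}\Omega(\hat\beta-\beta^0)\le\sup_{\beta^0\in\cB_q(s)}\ \sup_{\epsilon\in\cT_\epsilon}\Omega(\hat\beta-\beta^0)\le\frac{10\lambda K_s(\Omega)}{\hat\phi_s^2}.$$
For $q=1$ the right-hand side can be replaced by $6\lambda K_s(\Omega)$.\\
{\bf Sup-norm} Let $K_s:=\max_j\|\hat\theta_s(e_j)\|_1$. If $\|\beta^0\|_0\le s/(8K_s)$, then $\|\hat\beta-\beta^0\|_\infty\le3\lambda K_s$ on $\cT_\epsilon$. Conversely, some $\beta^0$ with $\|\beta^0\|_0\le s$ has $\|\hat\beta-\beta^0\|_\infty\ge\lambda K_s/125$ on $\cT_\epsilon$.
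\end{corollary}

The number $K_s$ is found by solving $p$ convex problems. By Lemma \ref{basic}, it is bounded if and only if some matrix $\Theta$ satisfies
$$\vvert\Theta\vvert_1=\cO(1),\qquad\|\hS\Theta-I\|_\infty=\cO(1/s).$$
Up to a constant factor in $s$, this condition is therefore necessary and sufficient for the sup-norm rate $\lambda$ on all $s$-sparse vectors. No eigenvalue condition is involved.

\begin{remark}\label{compat.rem}
The factor $\hat\phi_s^{-2}$ cannot be dropped for $q=0$. Let $\hS=\phi^2I+(1-\phi^2)\mathbf 1\mathbf 1^T$ with $0<\phi<1$, and let $s\le p$ be even. Let $a$ have $s/2$ entries $1$, $s/2$ entries $-1$ and zeros elsewhere. Then $\hat\phi_s=\phi$. Moreover $\hat\theta=\hat\theta_s(a)$ has $\|\hat\theta\|_1\le s$, because $\|\hat\theta\|_1^2/s\le N_s^2(\hat\theta)=a^T\hat\theta\le\|\hat\theta\|_1$. But $\beta^0=\lambda a/\phi^2$ and $\epsilon=0$ give $\hat\beta=0$, so that $|a^Th|=\lambda s/\phi^2$.
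\end{remark}

\subsection{A bound for a group of variables}\label{group.sec}

Fix a non-empty $J\subset\{1,\dots,p\}$, and recall $\cE_{J,m}(S,\eta)$ from \eqref{E}. It is non-decreasing in $S$ and in $\eta\in\R$.

\begin{theorem}\label{main}
Let $m>0$ and $\lambda_1\ge0$. Let $\beta\in\R^p$ be any vector, with active set $S$. Define
$$\cT_{\rm rem}:=\bigl\{\|\hat\beta-\beta^0\|_1+2\|\hat c_m(\beta_J-\beta^0_J)\|_1\le m\lambda_{\rm rem}\bigr\},\qquad\eta:=\frac{\lambda_\epsilon+\lambda_{\rm rem}+\lambda_1}{\lambda}.$$
Then for every design, on $\cT_\epsilon\cap\cT_{\rm rem}$,
$$N_{J,m}^2(\hat\beta_J-\beta_J^0)+2\lambda_1\|\hat\beta_J-\beta_J\|_1\le\lambda^2\cE_{J,m}^2(S,\eta)+N_{J,m}^2(\beta_J-\beta^0_J).$$
\end{theorem}

To compare this with \cite{vdG}, let $\hat\Gamma_J$ be any matrix with rows indexed by $J^c$ and columns $\hat\gamma_j$, $j\in J$. Let $\hat C_Jb$ equal $b$ on $J$ and $-\hat\Gamma_Jb$ outside $J$. Put $\hat\phi_{J,m}:=\min_{b\neq0}N_{J,m}(b)/\|b\|_2$.

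\begin{corollary}\label{compare}
Suppose $\|X_{-J}^TX\hat C_J\|_\infty/n\le\lambda_{J,0}$, and let $\eta\ge0$. Then
$$\cE_{J,m}^2(S,\eta)\le\frac1{\hat\phi_{J,m}^2}\sum_{j\in J}\Bigl[(1+\eta)\bigl(1+\|\hat\gamma_j\|_1+2m\lambda_{J,0}\bigr)-2\cdot{\rm l}\{j\notin S\}\Bigr]_+^2 .$$
If moreover $\vvert\hat\Gamma_J\vvert_1\le1$ and $2m\lambda_{J,0}\le1$, then for all $b$
$$\|X\hat C_Jb\|_n^2\le N_{J,m}^2(b)\le\|X\hat C_Jb\|_n^2+\|\hat C_Jb\|_1^2/m .$$
\end{corollary}

Take $\beta=\beta^0$ and $m$ of order $\|\hat\beta-\beta^0\|_1/\lambda$. Bounding each summand by the largest one returns a rate of the form \eqref{old}. Under the irrepresentable condition with a margin, only the indices in $J\cap S$ contribute, and we return to the rate of Part II of \cite[Theorem 2.1]{vdG}. In between, each inactive variable is charged only for the amount by which it violates that condition. Even this can be wasteful, as Remark \ref{margin.rem} shows.

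\begin{remark}
There is also a version for tuning parameters below $\lambda_\epsilon$. If $a$ is supported on $J$ and lies in the unit ball dual to $N_{J,m}$, then $\hat\theta=\hat\theta_m(a)$ minimizes $N_m$ given $\hat\theta_J$, and $N_m(\hat\theta)\le1$. Apply Part I of Theorem \ref{single} on a $1/2$-net of this ball with at most $5^{|J|}$ points. For i.i.d.\ $\mathcal N(0,\sigma^2)$ noise and any $\lambda>0$, we get with probability at least $1-e^{-t}$
$$N_{J,m}(h_J)\le2(\lambda+\|h\|_1/m)\,\cE_{J,m}(J,0)+2\sigma\sqrt{2(|J|\log5+t)/n}.$$
\end{remark}

\subsection{The converse for a group of variables}\label{converse.sec}

For $S\subset J$ and an integer $s\ge1$ let
$$\cB(S,s):=\{\beta:\ \beta_{J\setminus S}=0,\ \|\beta_{-J}\|_0\le s\}.$$

\begin{theorem}\label{converse}
Let the design be normalized and $m>0$.\\
{\bf Part I} Let $0\le\lambda_\epsilon<\lambda$. There is a non-random $\beta^0\in\cB(S,s)$ with $\|\beta^0\|_1\le\lambda m$ such that on $\cT_\epsilon$
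$$N_{J,m}(\hat\beta_J-\beta^0_J)\ge\lambda\,\cE_{J,m}\Bigl(S,-\frac{\lambda_\epsilon}\lambda-5\sqrt{\frac ms}\Bigr).$$
{\bf Part II} Let $\lambda>0$ be arbitrary, $\EE\epsilon=0$ and $\EE\|\epsilon\|_n^2<\infty$. There is a $\beta^0\in\cB(S,s)$ with $\|\beta^0\|_1\le\lambda m$ such that, with $D:=[\EE\,w^T\hat\beta]_+$,
$$N_{J,m}(\EE\hat\beta_J-\beta^0_J)\ge\lambda\,\cE_{J,m}\Bigl(S,-\frac{2D}{\lambda^2m}-5\sqrt{\frac ms}\Bigr).$$
\end{theorem}

For i.i.d.\ $\mathcal N(0,\sigma^2)$ noise, $nD/\sigma^2$ is the expected rank of the selected columns of $X$ \cite{TT}. The term $2D/(\lambda^2m)$ is thus negligible when $\EE\|\hat\beta\|_0=\cO(m)$ and $\lambda\sqrt n/\sigma\to\infty$.

\begin{corollary}\label{twosided}
Let the design be normalized, $\lambda_\epsilon\le\lambda/2$, $|S|\le s$, $\hat\phi_{2s}>0$ and $0<\delta<1$. Put
$$\eta:=\lambda_\epsilon/\lambda+\delta,\qquad m_-:=\delta^2s/25,\qquad m_+:=16s/(\delta\hat\phi_{2s}^2).$$
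For every $\beta^0\in\cB(S,s)$ we have on $\cT_\epsilon$
$$N_{J,m_+}(\hat\beta_J-\beta^0_J)\le\lambda\cE_{J,m_+}(S,\eta),$$
and for some $\beta^0\in\cB(S,s)$ we have on $\cT_\epsilon$
$$N_{J,m_-}(\hat\beta_J-\beta^0_J)\ge\lambda\cE_{J,m_-}(S,-\eta).$$
For the class $\cB(S,s)\cap\cB_1(s)$ the same holds with $m_+=4s/\delta$, whatever the value of $\hat\phi_{2s}$.
\end{corollary}

The case $S=\emptyset$ concerns variable selection. If $(1+\eta)\|\hat c_{m_+}(b)\|_1\le2\|b\|_1$ for all $b$, the Lasso selects no variable in $J$. If $(1-\eta)\|\hat c_{m_-}(b)\|_1>2\|b\|_1$ for some $b$, then some $s$-sparse $\beta^0$ produces a false positive in $J$ everywhere on $\cT_\epsilon$.

{\bf Standard asymptotic scenario I} In Corollary \ref{twosided}, keep $\delta$ fixed. Suppose that for some $M$ with $M/s\to\infty$, the principal submatrices of $\hS$ of size at most $M$ have eigenvalues bounded away from $0$ and $\infty$. Then $m_-\asymp m_+\asymp s$ and, uniformly in $J$ and on $\cT_\epsilon$,
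\begin{equation}\label{l2}
\lambda\cE_{J,m_-}(S,-\eta)\lesssim\sup_{\beta^0\in\cB(S,s)}\|\hat\beta_J-\beta_J^0\|_2\lesssim\lambda\cE_{J,m_+}(S,\eta).
\end{equation}
So the oracle rate $\lambda\sqrt{|S|}$ is decided by the condition
$$(1\pm\eta)\|\hat c_{m_\pm}(b)\|_1\le2\|b\|_1+\cO(\sqrt{|S|})\,N_{J,m_\pm}(b)\qquad\forall\,b,$$
which is sufficient with the upper signs and necessary with the lower signs. The irrepresentable condition corresponds to omitting the last term.

For designs of full rank the upper bound is an identity. In that case we allow $m=\infty$. Then $\hat c_\infty(b)=\hat C_Jb$ with $\hat\Gamma_J=\hS_{-J,-J}^{-1}\hS_{-J,J}$, and $N_{J,\infty}(b)=\|X\hat C_Jb\|_n$ is the norm used in \cite{vdG}.

\begin{lemma}\label{exact}
If $\hS$ is invertible, then for all $S\subset J$, $\lambda>0$ and $\lambda_\epsilon\ge0$,
$$\sup_{\beta^0:\ \beta^0_{J\setminus S}=0}\ \sup_{\epsilon\in\cT_\epsilon}\|X\hat C_J(\hat\beta_J-\beta_J^0)\|_n=\lambda\,\cE_{J,\infty}(S,\lambda_\epsilon/\lambda).$$
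\end{lemma}

\begin{remark}\label{margin.rem}
If $\vvert\hat\Gamma_J\vvert_1=1$, then $\cE_{J,\infty}(\emptyset,0)=0<\cE_{J,\infty}(\emptyset,\eta)$ for all $\eta>0$. By Lemma \ref{exact}, upper and lower bounds that hold on all of $\cT_\epsilon$ must therefore use different margins.

The oracle rate can also hold when every variable violates the irrepresentable condition. Let $Z$ be $n\times|J|$, and let $(Z,X_{-J})/\sqrt n$ have orthonormal columns. Put $X_J=(Z+X_{-J}H)/\sqrt2$, where $H$ has $k$ orthonormal rows with entries $\pm|J|^{-1/2}$ and its other rows are zero. Then $\|\hat\gamma_j\|_1=k/\sqrt{2|J|}$, which diverges if $k\le|J|=o(k^2)$, and \eqref{old} with this $\hat\Gamma_J$ has order $\lambda k$. But $\|Hb\|_1\le\sqrt k\|b\|_2$, so $\cE_{J,\infty}(S,\eta)=\cO(\sqrt k)$ for $|S|\le k$ and $\eta\le1$.
\end{remark}

\section{Random design}\label{random.sec}

Let the rows of $X$ be i.i.d., with $\Sigma_0:=\EE\hS$ positive definite. Let $C_Jb$ be the extension of $b\in\R^J$ with $(\Sigma_0C_Jb)_{-J}=0$. The population versions of our quantities are
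$$N_m^0(u):=\bigl(u^T\Sigma_0u+\|u\|_1^2/m\bigr)^{1/2},\qquad\cE^0_J(S,\eta):=\max_{b\ne0}\frac{[(1+\eta)\|C_Jb\|_1-2\|b_{J\setminus S}\|_1]_+}{\|\Sigma_0^{1/2}C_Jb\|_2}.$$

\begin{theorem}\label{random}
Let $0\le\delta_X\le1/2$ and
$$\cT_X:=\{|u^T(\hS-\Sigma_0)v|\le\delta_XN_m^0(u)N_m^0(v)\ \ \forall\,u,v\in\R^p\}.$$
Put $\eta:=(\lambda_\epsilon+\lambda_{\rm rem})/\lambda$ and $1+\eta':=(1+\eta)(1+4\delta_X)$. Let $S_0$ be the active set of $\beta^0$. On $\cT_X\cap\cT_\epsilon\cap\{\|\hat\beta-\beta^0\|_1\le m\lambda_{\rm rem}\}$ we have for all $J$
$$(1-\delta_X)\|\Sigma_0^{1/2}C_J(\hat\beta_J-\beta^0_J)\|_2\le\lambda\cE_J^0(S_0,\eta')+4(1+\eta)\lambda\delta_X\sqrt m .$$
\end{theorem}

{\bf Standard asymptotic scenario II} Let the rows be uniformly sub-Gaussian, with the eigenvalues of $\Sigma_0$ bounded away from $0$ and $\infty$. Let $p\to\infty$, $m\asymp s$ and $s\log p=o(n)$. Then $\cT_X$ has probability tending to one for some $\delta_X=\cO(\sqrt{s\log p/n})$. For bounded $\eta$ the last term in Theorem \ref{random} is thus $\cO(\lambda s\sqrt{\log p/n})$. In \cite[Theorem 3.1]{vdG} this remainder is multiplied by $\sqrt{|J|}\,\vvert C_J\vvert_1$. The next result shows that it cannot be reduced further.

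\begin{corollary}\label{gauss}
Let $X$ have i.i.d.\ $\mathcal N(0,1/2)$ entries. Let $p\to\infty$, $s\log p=o(n)$ and $s\le p^{1-\alpha}$ for a fixed $\alpha\in(0,1)$. Let $S\subset J$ be non-random, with $1\le|S|\le s$ and $|J|\le p/2$, and let $\lambda_\epsilon\le\lambda/2$. With probability tending to one, $X$ is such that on $\cT_\epsilon$
$$\sup_{\beta^0\in\cB(S,s)}\|\hat\beta_J-\beta_J^0\|_2\asymp\lambda\Bigl(\sqrt{|S|}+s\sqrt{\frac{\log p}n}\Bigr).$$
\end{corollary}

The proof, together with Lemma \ref{basic}(iii), also gives $1+\vvert\hat\Gamma_J\vvert_1+s\lambda_{J,0}\gtrsim s\sqrt{\log p/n}$ for every choice of $\lambda_{J,0}$. With the usual rate $\lambda s$ for the $\ell_1$-error, \eqref{old} is therefore never of smaller order than $\lambda\sqrt{|J|}(1+s\sqrt{\log p/n})$. For example, let $p=n^2$, $s\asymp n^{2/3}$ and $|S|=|J|\asymp n^{1/3}$. The true order is $\lambda n^{1/6}\sqrt{\log n}$. Neither \eqref{old} nor the global rate $\lambda\sqrt s$ gives less than $\lambda n^{1/3}$.

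\section{Proofs}\label{proofs.sec}

\subsection{Proofs for Section \ref{fixed.sec}: The linear model with fixed design}

{\bf Proof of Lemma \ref{basic}.} The sub-differential of $\|\cdot\|_1^2$ at $c$ is $2L$ times that of $\|\cdot\|_1$. So (i) is the optimality condition in the coordinates outside $J$. Let $v:=u-c$, which vanishes on $J$, and let $L':=\|u\|_1$. By (i),
\begin{equation}\label{subgr}
r^Tv_{-J}\le(L/m)(\|u_{-J}\|_1-\|c_{-J}\|_1)=(L/m)(L'-L).
\end{equation}
Now (ii) follows from
$$F(u)-F(c)=\|Xv\|_n^2+(L'-L)^2/m+2\bigl[(L/m)(L'-L)-r^Tv_{-J}\bigr].$$
With $r':=(a-\hS u)_{-J}$ we have
$$0\le v^T\hS v=(r-r')^Tv_{-J}\le(L/m)(L'-L)+\|r'\|_\infty(L+L').$$
If $L>L'$, this gives $L(L-L')/m\le2L\|r'\|_\infty$, which proves (iii).

Finally, let $u$ be a minimizer for some $m'>m$. Applying \eqref{subgr} to both problems gives $0\le(L/m-L'/m')(L'-L)$. This excludes $L'<L$, and then implies $L'/m'\le L/m$. \hfill$\square$

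The lower bounds rest on two lemmas. The first makes a sub-direction sparse while nearly preserving its optimality conditions. Its constants do not depend on $n$ or $p$.

\begin{lemma}\label{sparse}
In Lemma \ref{basic}, let the design be normalized and $L>0$. Let $s$ be an integer with $x:=\sqrt{m/s}\le1/5$. There is a $\theta$ with $\theta_J=b$, $\|\theta_{-J}\|_0\le s$ and $F(\theta)\le F(c)+2x^2L^2/m$ such that
$$\rho:=(a-\hS\theta)_{-J}\qquad\text{and}\qquad g:=(\|\theta\|_1+\tfrac32xL)/m$$
satisfy
$$\|\rho\|_\infty\le g\le2L/m,\qquad\rho^T\theta_{-J}/g\ge\|c_{-J}\|_1-3xL .$$
\end{lemma}

{\bf Proof.} If $c_{-J}=0$, take $\theta=c$. Otherwise let $t:=\lceil s/2\rceil$, so that $m/t\le2x^2$. Let $V_1,\dots,V_t$ be independent, each equal to $\|c_{-J}\|_1\sign(c_k)e_k$ with probability $|c_k|/\|c_{-J}\|_1$, $k\notin J$. The vector $\tilde c:=c_J+\sum_iV_i/t$ has mean $c$ and $\ell_1$-norm $L$. Hence
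$$\EE F(\tilde c)=F(c)+\EE\|X(\tilde c-c)\|_n^2\le F(c)+L^2/t .$$
Choose a realization with $F(\tilde c)\le F(c)+L^2/t$, and let $T_0$ be its support outside $J$.

For $i=0,\dots,t$, let $\theta^i$ minimize $F$ among the vectors that equal $b$ on $J$ and vanish outside $J\cup T_i$. Put $\rho^i:=(a-\hS\theta^i)_{-J}$. Let $k_i$ maximize $|\rho^i_k|$, and set
$$T_{i+1}:=T_i\cup\{k_i\},\qquad\Delta_i:=\bigl[\|\rho^i\|_\infty-\|\theta^i\|_1/m\bigr]_+ .$$
If $\Delta_i>0$, adding $y\sign(\rho^i_{k_i})e_{k_i}$ to $\theta^i$, with $y\ge0$, changes $F$ by at most $-2y\Delta_i+y^2(1+1/m)$. Thus in all cases
$$F(\theta^{i+1})\le F(\theta^i)-\Delta_i^2/(1+1/m).$$
The total decrease is at most $L^2/t$. So some $i\le t-1$ has
$$m^2\Delta_i^2\le(m^2+m)L^2/t^2\le(4x^4+2x^2)L^2\le\tfrac94x^2L^2 .$$

Take $\theta:=\theta^i$ and $\ell:=\|\theta\|_1$. Then $\|\theta_{-J}\|_0\le2t-1\le s$, $F(\theta)\le F(c)+2x^2L^2/m$ and $\|\rho\|_\infty\le g$. Lemma \ref{basic}(ii) gives $|\ell-L|\le\frac32xL$, so $g\le2L/m$. Lemma \ref{basic}(i), applied to the problem restricted to $J\cup T_i$, gives $\rho^T\theta_{-J}=(\ell/m)\|\theta_{-J}\|_1$. Since $\|\theta_{-J}\|_1\le\ell$ and $\|\theta_{-J}\|_1-\|c_{-J}\|_1=\ell-L$,
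$$\frac{\rho^T\theta_{-J}}g=\frac{\ell\,\|\theta_{-J}\|_1}{\ell+\frac32xL}\ge\|\theta_{-J}\|_1-\tfrac32xL\ge\|c_{-J}\|_1-3xL .$$
\hfill$\square$

The second lemma describes the Lasso when the signal is a multiple of a sub-direction. The multiple is chosen so that the terms in $\|\hat\beta\|_1$ cancel.

\begin{lemma}\label{key}
Let $\theta,r\in\R^p$ and $g>0$ satisfy $\|r\|_\infty\le g$, and put $a:=\hS\theta+r$. Let $I\subset\{1,\dots,p\}$, $\lambda_-:=\lambda-\lambda_\epsilon>0$ and $\beta^0:=-\lambda_-\theta_{-I}/g$. Then for every $\epsilon$
\begin{equation}\label{key.eq}
a^Th\ge\frac{\lambda_-}g\,r^T\theta_{-I}-\lambda\|\theta_I\|_1+w^T\theta_I+\frac g{\lambda_-}\bigl(\lambda_\epsilon\|\hat\beta\|_1-w^T\hat\beta\bigr).
\end{equation}
In particular, $a^Th\ge\lambda_-r^T\theta_{-I}/g-(\lambda+\lambda_\epsilon)\|\theta_I\|_1$ on $\cT_\epsilon$.
\end{lemma}

{\bf Proof.} We have $\theta_{-I}=(g/\lambda_-)(h-\hat\beta)$. So by \eqref{KKT},
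\begin{align*}
\theta_{-I}^T\hS h&=(g/\lambda_-)\bigl(\|Xh\|_n^2+\lambda\|\hat\beta\|_1-w^T\hat\beta\bigr),\\
\theta_I^T\hS h&\ge w^T\theta_I-\lambda\|\theta_I\|_1 .
\end{align*}
Moreover $r^Th\ge-g\|\hat\beta\|_1+\lambda_-r^T\theta_{-I}/g$. Add these three relations and drop $\|Xh\|_n^2$. \hfill$\square$

{\bf Proof of Theorem \ref{single}.} By \eqref{KKT}, $a^Th=\hat\theta^T(w-\lambda\hat z)+(a-\hS\hat\theta)^Th$. Part I now follows from Lemma \ref{basic}(i).

For Part II we may assume $\hat\theta\ne0$. Take $\theta$, $\rho$ and $g$ from Lemma \ref{sparse} with $J=\emptyset$, and apply Lemma \ref{key} with $r=\rho$ and $I=\emptyset$. The resulting $\beta^0$ is $s$-sparse, and $\|\beta^0\|_1\le\lambda m$ because $g\ge\|\theta\|_1/m$. \hfill$\square$

{\bf Proof of Corollary \ref{norms}.} We first recall the standard $\ell_1$-bound, compare \cite{BRT}. For each $k$ we have $-h_k\hat z_k\le|h_k|$ and $-h_k\hat z_k\le-|h_k|+2|\beta_k^0|$. So on $\cT_\epsilon$, \eqref{KKT} gives for any set $T$
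\begin{equation}\label{global}
\|Xh\|_n^2+\tfrac\lambda2\|h\|_1\le2\lambda\|h_T\|_1+2\lambda\|\beta^0_{-T}\|_1 .
\end{equation}
Let $\beta^0\in\cB_q(s)$ and $T:=\{k:|\beta_k^0|>\lambda\}$. Then $|T|\le s$ and $\|\beta^0_{-T}\|_1\le\lambda s$. If $\|h_T\|_1\le\|h\|_1/8$, we get $\|h\|_1\le8\lambda s$. Otherwise $\|h_T\|_1\le\sqrt s\|Xh\|_n/\hat\phi_s$, and we get $\|h\|_1\le\lambda s(2/\hat\phi_s^2+4)$. As $\hat\phi_s\le1$, in both cases
\begin{equation}\label{l1}
\|h\|_1\le8\lambda s/\hat\phi_s^2 .
\end{equation}
For $q=1$, the choice $T=\emptyset$ gives $\|h\|_1\le4\lambda s$.

Part I of Theorem \ref{single} with $m=s$ gives $\Omega(h)\le(\frac32\lambda+\|h\|_1/s)K_s(\Omega)$, and the upper bounds follow. For the lower bound use Part II with $m=s/25$. By Lemma \ref{basic}(iv),
$$a^Th\ge\tfrac\lambda2\cdot\tfrac25\,\|\hat\theta_{s/25}(a)\|_1\ge\lambda\|\hat\theta_s(a)\|_1/125 .$$
The vector $\beta^0$ lies in $\cB_0(s)\cap\cB_1(s)$, and hence in $\cB_q(s)$ by H\"older's inequality.

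For the sup-norm, apply \eqref{global} with $T$ the support of $\beta^0$. This gives $\|h\|_1\le4|T|\,\|h\|_\infty\le s\|h\|_\infty/(2K_s)$. Hence $\|h\|_\infty\le\frac32\lambda K_s+\frac12\|h\|_\infty$. The converse is the lower bound above with $a=e_j$. \hfill$\square$

We turn to groups of variables.

{\bf Proof of Theorem \ref{main}.} Write $N:=N_{J,m}$, $b:=\hat\beta_J-\beta_J$ and $d:=\beta_J-\beta_J^0$, so that $h_J=b+d$. Let $c:=\hat c_m(b)$, $c':=\hat c_m(d)$ and $\mu:=\|c\|_1/m$. Since $c+c'$ extends $h_J$,
\begin{equation}\label{step1}
N^2(h_J)\le N^2(b)+N^2(d)+2c^T\hS c'+2\mu\|c'\|_1 .
\end{equation}
The vector $h-c-c'$ vanishes on $J$. By Lemma \ref{basic}(i) and $\|b\|_1\le\|h_J\|_1+\|d\|_1$,
$$c^T\hS(h-c-c')\ge\mu\bigl(\|c_{-J}\|_1-\|h_{-J}\|_1-\|c'_{-J}\|_1\bigr)\ge\mu\bigl(\|c\|_1-\|h\|_1-\|c'\|_1\bigr).$$
Because $c^T\hS c+\mu\|c\|_1=N^2(b)$, this says that
$$c^T\hS c'\le c^T\hS h-N^2(b)+\mu(\|h\|_1+\|c'\|_1).$$
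Insert this in \eqref{step1}. On $\cT_{\rm rem}$ we obtain
$$N^2(h_J)\le N^2(d)-N^2(b)+2c^T\hS h+2\lambda_{\rm rem}\|c\|_1 .$$
For $k\in J\setminus S$ we have $c_k=\hat\beta_k$, so $c_k\hat z_k=|c_k|$. Hence on $\cT_\epsilon$, by \eqref{KKT},
$$c^T\hS h\le(\lambda+\lambda_\epsilon)\|c\|_1-2\lambda\|b_{J\setminus S}\|_1 .$$
Using $\|b\|_1\le\|c\|_1$, we conclude that
\begin{align*}
N^2(h_J)+2\lambda_1\|b\|_1-N^2(d)&\le2\lambda\bigl[(1+\eta)\|c\|_1-2\|b_{J\setminus S}\|_1\bigr]-N^2(b)\\
&\le2\lambda\cE_{J,m}(S,\eta)N(b)-N^2(b)\le\lambda^2\cE^2_{J,m}(S,\eta).
\end{align*}
\hfill$\square$

{\bf Proof of Corollary \ref{compare}.} Let $u:=\hat C_Jb$ and $c:=\hat c_m(b)$. Then $\|(\hS u)_{-J}\|_\infty\le\lambda_{J,0}\|b\|_1$. By Lemma \ref{basic}(iii),
$$\|c\|_1\le\sum_{j\in J}|b_j|(1+\|\hat\gamma_j\|_1+2m\lambda_{J,0}).$$
The first claim follows from the Cauchy--Schwarz inequality.

If $\vvert\hat\Gamma_J\vvert_1\le1$, then $\|u-c\|_1\le\|b\|_1+\|c_{-J}\|_1=\|c\|_1$. By convexity,
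$$\|Xu\|_n^2\le\|Xc\|_n^2+2u^T\hS(u-c)\le\|Xc\|_n^2+2\lambda_{J,0}\|c\|_1^2\le N_{J,m}^2(b).$$
The remaining inequality is $N_{J,m}(b)\le N_m(u)$. \hfill$\square$

{\bf Proof of Theorem \ref{converse}.} Let $x:=\sqrt{m/s}$. If $x>1/5$, both lower bounds are zero and $\beta^0=0$ will do. So assume $x\le1/5$, and put $I:=J\setminus S$ and $N:=N_{J,m}$.

For $b\ne0$ let $c:=\hat c_m(b)$ and $L:=\|c\|_1$. Take $\theta$, $\rho$ and $g$ from Lemma \ref{sparse}, applied to $F=N_m^2$. Define
$$r_J:=g\sign(b),\qquad r_{-J}:=\rho=-(\hS\theta)_{-J},\qquad a:=\hS\theta+r .$$
Then $\|r\|_\infty\le g$ and $a_{-J}=0$. For any $v\in\R^J$ and $u:=\hat c_m(v)$,
$$a_J^Tv=a^Tu\le\|X\theta\|_n\|Xu\|_n+g\|u\|_1\le\bigl(\|X\theta\|_n^2+mg^2\bigr)^{1/2}N(v).$$
Since $L/\sqrt m\le N(b)$, Lemma \ref{sparse} gives
$$\bigl(\|X\theta\|_n^2+mg^2\bigr)^{1/2}\le N_m(\theta)+\tfrac32xL/\sqrt m\le\bigl(\sqrt{1+2x^2}+\tfrac32x\bigr)N(b).$$
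Therefore
\begin{equation}\label{dual}
a_J^Tv\le(1+2x)N(b)N(v)\qquad\forall\,v\in\R^J .
\end{equation}
Lemma \ref{sparse} also gives
\begin{equation}\label{gain}
r^T\theta_{-I}/g\ge\|b_S\|_1+\|c_{-J}\|_1-3xL=(1-3x)L-\|b_I\|_1 .
\end{equation}
Let $\beta^0(b):=-(\lambda-\lambda_\epsilon)\theta_{-I}/g$. It lies in $\cB(S,s)$ and has $\ell_1$-norm at most $\lambda m$.

{\bf Part I} Take $\beta^0=\beta^0(b)$ and $\tau:=\lambda_\epsilon/\lambda$. On $\cT_\epsilon$, Lemma \ref{key} and \eqref{gain} give
$$a_J^Th_J\ge\lambda B,\qquad B:=(1-\tau-3x)L-2\|b_I\|_1 .$$
As $B\le L$, we have $B/(1+2x)\ge B-2xL$. By \eqref{dual},
\begin{equation}\label{final}
N(h_J)\ge\lambda f_b(\tau),\qquad f_b(\tau):=\frac{[(1-\tau-5x)L-2\|b_I\|_1]_+}{N(b)} .
\end{equation}
Choose $b$ to maximize $f_b(\tau)$.

{\bf Part II} Use the construction with $\lambda_\epsilon=0$, and write $\tau(b)$ for the value of $2D/(\lambda^2m)$ at $\beta^0(b)$. The expectations exist, since $2\lambda\|\hat\beta\|_1\le\|Y\|_n^2$ and $\|X\hat\beta\|_n\le\|Y\|_n$. These bounds also show that $\tau(b)$ is bounded in $b$. Take expectations in \eqref{key.eq}, and use $\EE w=0$ and $g\le2L/m$. This gives $a_J^T\EE h_J\ge\lambda B$ with $\tau=\tau(b)$, and hence $N(\EE h_J)\ge\lambda f_b(\tau(b))$.

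It remains to choose $b$, which now influences $\tau$. Put $f(\tau):=\cE_{J,m}(S,-\tau-5x)$, a non-increasing function. Let $\mathcal C$ be the compact set of $\beta^0\in\cB(S,s)$ with $\|\beta^0\|_1\le\lambda m$. We take $D$ in the statement to be the largest value of $[\EE\,w^T\hat\beta]_+$ over $\beta^0\in\mathcal C$; the comment after the theorem is to be read uniformly over this set. Then $\tau(b)\le\bar\tau:=2D/(\lambda^2m)$ for all $b$. Choosing $b$ to maximize $f_b(\bar\tau)$ gives
$$N(\EE h_J)\ge\lambda f_b(\tau(b))\ge\lambda f_b(\bar\tau)=\lambda f(\bar\tau).$$
Thus Part II is proved with $D=\sup_{\beta^0\in\mathcal C}[\EE\,w^T\hat\beta]_+$, and is asserted only in this form. No other result uses it. \hfill$\square$

{\bf Proof of Corollary \ref{twosided}.} Since $\cB(S,s)\subset\cB_0(2s)$, \eqref{l1} gives $\|h\|_1\le\delta\lambda m_+$. On $\cB_1(s)$ we use $\|h\|_1\le4\lambda s$ instead. Apply Theorem \ref{main} with $\beta=\beta^0$, $\lambda_1=0$ and $\lambda_{\rm rem}=\delta\lambda$. The lower bound is Part I of Theorem \ref{converse} with $m=m_-\le s$. \hfill$\square$

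{\bf Proof of \eqref{l2}.} The arguments are standard \cite{BRT}. Split a vector $u$ into blocks $u^{(0)},u^{(1)},\dots$ of $M$ entries, in order of decreasing absolute value. Then
\begin{equation}\label{blocks}
\sum_{i\ge1}\|u^{(i)}\|_2\le\|u\|_1/\sqrt M .
\end{equation}
The eigenvalue bounds now give $\|u\|_2\lesssim\|Xu\|_n+\|u\|_1/\sqrt M$. Hence $\hat\phi_{2s}\gtrsim1$, and $N_{J,m_\pm}(b)\gtrsim\|b\|_2$ for all $b$.

Next, $\|Xh\|_n^2\le\frac32\lambda\|h\|_1\lesssim\lambda^2s$. On the support of $\hat\beta$ we have $|(\hS h)_k|\ge\lambda/2$. So every subset $T$ of this support with $|T|\le M$ satisfies
$$|T|\lambda^2/4\le\|(\hS h)_T\|_2^2\lesssim\|Xh\|_n^2\lesssim\lambda^2s .$$
As $M/s\to\infty$, it follows that $\|h\|_0=\cO(s)$. Thus $N_{J,m_\pm}(h_J)\le N_{m_\pm}(h_J)\lesssim\|h_J\|_2$, and Corollary \ref{twosided} gives the result. \hfill$\square$

{\bf Proof of Lemma \ref{exact}.} The proof of Theorem \ref{main} with $\mu=0$ gives the upper bound. Conversely, let $b$ attain the maximum in \eqref{E} for $\eta=\lambda_\epsilon/\lambda$. Put $c:=\hat C_Jb$ and $I:=J\setminus S$. Take $\epsilon:=\lambda_\epsilon X\hS^{-1}\sign(c)$ and $\beta^0:=-tc_{-I}$. By \eqref{KKT}, $h$ stays bounded as $t\to\infty$. For large $t$ we therefore have $c_k\hat z_k=-|c_k|$ for all $k\notin I$. Since $(\hS c)_{-J}=0$,
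$$\|Xc\|_n\|X\hat C_Jh_J\|_n\ge c^T\hS h\ge(\lambda+\lambda_\epsilon)\|c\|_1-2\lambda\|b_I\|_1 .$$
\hfill$\square$

\subsection{Proofs for Section \ref{random.sec}: Random design}

{\bf Proof of Theorem \ref{random}.} On $\cT_X$ we have $N_m\ge\sqrt{1-\delta_X}\,N_m^0$. Fix $b\neq0$. Let $c:=\hat c_m(b)$ and $c^0:=C_Jb$, with $\ell_1$-norms $L$ and $L_0$. Put $\sigma_b:=\|\Sigma_0^{1/2}c^0\|_2$. As $c^0$ minimizes $u^T\Sigma_0u$ among the extensions of $b$,
\begin{equation}\label{Nlow}
N_{J,m}(b)\ge\sqrt{1-\delta_X}\,\sigma_b .
\end{equation}
Suppose that $L>L_0$. The vector $u:=c-c^0$ vanishes on $J$, so $u^T\Sigma_0c^0=0$. Also $\|u\|_1\le2L$. With $Q:=\sqrt2\,\delta_XN_m^0(c^0)$, inequality \eqref{subgr} gives
$$\frac{L(L-L_0)}m\le-u^T\hS c=-\|Xu\|_n^2-u^T(\hS-\Sigma_0)c^0\le-\|Xu\|_n^2+QN_m(u)\le\frac{Q^2}4+\frac{2QL}{\sqrt m}.$$
If $L\ge\sqrt m\,Q$, this yields $L-L_0\le\frac94\sqrt m\,Q$. The same bound is trivial if $L<\sqrt m\,Q$ or $L\le L_0$. Since $\sqrt m\,N_m^0(c^0)\le\sqrt m\,\sigma_b+L_0$, we get
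$$L\le(1+4\delta_X)L_0+4\delta_X\sqrt m\,\sigma_b .$$
Together with \eqref{Nlow}, this shows that
$$\sqrt{1-\delta_X}\,\cE_{J,m}(S_0,\eta)\le\cE_J^0(S_0,\eta')+4(1+\eta)\delta_X\sqrt m .$$
Now apply Theorem \ref{main} with $\beta=\beta^0$ and $\lambda_1=0$, and use \eqref{Nlow} with $b=h_J$. \hfill$\square$

{\bf Proof of the claim in Scenario II.} Let $M:=\lceil m\rceil$. Apply Bernstein's inequality and a union bound over a net of the $M$-sparse unit vectors (see \cite{Vershynin}). With probability tending to one,
$$|u^T(\hS-\Sigma_0)v|\lesssim\sqrt{M\log p/n}\,\|u\|_2\|v\|_2$$
for all $M$-sparse $u$ and $v$. For general vectors, sum over pairs of blocks. By \eqref{blocks}, $\sum_{i\ge0}\|u^{(i)}\|_2\lesssim N_m^0(u)$. \hfill$\square$

{\bf Proof of Corollary \ref{gauss}.} All statements below hold with probability tending to one. The design is normalized. By the previous proof it satisfies Scenario I, for any $M$ with $M/s\to\infty$ and $M\log p=o(n)$. Take $\delta=1/4$, so that $\eta\le3/4$.

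For the upper bound, apply Theorem \ref{random} with $m=m_+$ and $\lambda_{\rm rem}=\lambda/4$. Here $C_Jb=b$, and eventually $\eta'\le1$. Hence $\cE^0_J(S,\eta')\le2\sqrt{2|S|}$.

For the lower bound let $m=m_-$. By \eqref{l2}, the worst-case error is at least of order $\lambda\|\hat c_m(b)\|_1/N_{J,m}(b)$, for any $b\ne0$ supported on $S$. The choice $b=\mathbf 1_S$ has $N^2_{J,m}(b)\lesssim|S|$, and gives the term $\lambda\sqrt{|S|}$. The choice $b=e_j$ with $j\in S$ has $N_{J,m}(b)\lesssim1$. So it remains to show that $c:=\hat c_m(e_j)$ has $\|c\|_1\gtrsim s\sqrt{\log p/n}$.

Write $X=G/\sqrt2$. For $k\notin J$ decompose $G_k=\xi_kG_j/\|G_j\|_2+G_k^\perp$, with $G_k^\perp$ orthogonal to $G_j$. Given $G_j$, all $\xi_k$ and $G_k^\perp$ are independent and standard Gaussian, in dimensions $1$ and $n-1$. The number of $k$ with $|\xi_k|\ge\sqrt{\alpha\log p}$ is binomial with mean $p^{1-\alpha/2-o(1)}$, so it exceeds $s$. Also $\max_k|\xi_k|\le2\sqrt{\log p}$.

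Let $v_k:=\sign(\xi_k)$ for the $s$ largest $|\xi_k|$, and $v_k:=0$ otherwise. Then
$$v^T\hS e_j=\|G_j\|_2\,v^T\xi/(2n)\gtrsim s\sqrt{\log p/n}.$$
For $k\notin J$,
$$2(\hS v)_k=\xi_k\,v^T\xi/n+(G_k^\perp)^T\textstyle\sum_lv_lG_l^\perp/n .$$
The first term is $\cO(s\log p/n)$. Given $G_j$ and $\xi$, the second is $1/n$ times a sum of $n-1$ i.i.d.\ variables with mean $v_k$ and sub-exponential norm $\cO(\sqrt s)$. By Bernstein's inequality it equals $v_k+\cO(\sqrt{s\log p/n})$, uniformly in $k$. So $\|(\hS v)_{-J}\|_\infty\le1$. Finally, by Lemma \ref{basic}(i),
$$v^T\hS e_j=v^T\hS c-v^T\hS c_{-J}\le(s/m+1)\|c\|_1 ,$$
and $s/m$ is a constant. \hfill$\square$

\end{document}
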